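# Abelian varieties of large full level over multiquadratic function fields are isotrivial

Claude

*Autonomous unpublished manuscript*

## Introduction

We prove the following theorem, together with a more general version of it.

**Theorem A.** *For every $g\geq 1$, there is an integer $N_0(g)$ with the following property. Let $F$ be the compositum of all the quadratic extensions of $\mathbb C(t)$, and let $A/F$ be an abelian variety of dimension $g$. If $A[N]\subset A(F)$ for some $N\geq N_0(g)$, then $A$ is isotrivial.*

A variety over an extension $F$ of an algebraically closed field $k$ is *isotrivial* if, over $\overline F$, it comes from a variety over $k$. When $A[N]\subset A(F)$, we say that $A$ has *full level $N$* over $F$.

Theorem A belongs to two subjects: uniform boundedness over function fields, and torsion over infinite abelian extensions.

The first concerns non-isotrivial abelian varieties of dimension $g$ over the function field of a complex curve $B$. Nadel [Na] bounded their full level when $B$ has genus at most one. After work of Noguchi [No], Hwang and To [HT] gave a bound depending only on $g$ and the genus of $B$. Bakker and Tsimerman [BT] bounded the whole torsion subgroup in the presence of real multiplication. The general case is the following recent result, to which Gao and Gu [GG] have since given a different approach.

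**Theorem 1** (Looper–Yap [LY]). *The torsion subgroup of an abelian variety over $\mathbb C(B)$ without isotrivial factor is bounded in terms of its dimension and the gonality of $B$.*

In the second subject, the abelian variety is usually defined over the bottom field. Laska–Lorenz [LL] and Fujita [Fu] determined the torsion of elliptic curves $E/\mathbb Q$ over the compositum of all quadratic fields. Over a function field $K$, Dolce and Tropeano [DT] describe the points of a fixed $A/K$ in the maximal abelian extension of $K$ with a fixed branch locus.

We let both the abelian variety and the branch locus vary. For a field $K$ of characteristic zero containing all roots of unity, let $K_e$ be the field generated over $K$ by the $e$-th roots of all its elements. It is the maximal abelian extension of $K$ of exponent dividing $e$.

**Question 2.** *Let $K$ be a function field of characteristic zero. Is the full level of the non-isotrivial abelian varieties of dimension $g$ over $K_e$ bounded?*

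The results above do not answer this question, even for $K=\mathbb C(t)$ and $e=2$. An abelian variety over $K_2$ is defined over some field $\mathbb C(t,\sqrt{t-b_1},\dots,\sqrt{t-b_n})$, and these fields have unbounded genus and gonality. Our main result is a positive answer.

**Theorem B.** *Let $k$ be an algebraically closed field of characteristic zero, $K/k$ a finitely generated extension, and $e,d,g\geq1$ integers. There is an integer $N_0=N_0(K,e,d,g)$ with the following property. If $F/K_e$ has degree at most $d$, then every abelian variety of dimension $g$ over $F$ with full level $N\geq N_0$ is isotrivial.*

Theorem A is the case $K=\mathbb C(t)$, $e=2$, $d=1$. The case $K=\mathbb C(t)$, $e=1$ is the known bound in terms of the gonality, which we do not use.

**Definition 3.** A *cover of type $(e,d)$* of a Riemann surface $B$ is a composition $S\to S_0\to B$ of finite branched covers of connected Riemann surfaces, with finitely many branch points, such that:

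- $S_0\to B$ is Galois, with abelian group killed by $e$;
- $S\to S_0$ has degree at most $d$.

**Corollary C.** *Fix $K,e,d,g$ as above.*

1. *For $N$ large enough, no curve in the Siegel modular variety $\mathcal A_g(N)$ is dominated by a cover of $\mathbb P^1$ of type $(e,d)$.*
2. *For $N$ large enough, a curve of genus $g\geq2$ over $K_e$ whose Jacobian has full level $N$ is isotrivial.*
3. *The degree $[K_e(A[N]):K_e]$ tends to infinity with $N$, uniformly over the non-isotrivial abelian varieties $A/K_e$ of dimension $g$.*

The analytic input is a Schwarz lemma whose constants depend neither on the number of branch points nor on their position.

**Theorem D.** *Let $S$ be a cover of type $(e,d)$ of the unit disc, and let $f$ be a holomorphic function on $S$ with $|f|\leq1$. Let $0<r<1$, and let $S_r$ be a connected component of the inverse image of $\{|t|<r\}$. Then*
$$\operatorname{diam} f(S_r)\leq 128\,de\;r^{1/(2de)}.$$

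Its proof averages $f$ over the sheets against a product of positive Fejér-type kernels. It is related to the Liouville theorems for abelian covers of Lyons–Sullivan [LS] and Lin [Li]. Averaging one coordinate at a time to obtain dimension-free bounds also appears in the work of Becker, Klein, Slote, Volberg and Zhang [BKSVZ] on polynomials over products of cyclic groups.

Theorem D cannot be applied to the period map of $A$. However small a disc of $B$ is, $A$ may degenerate at many points above it, so the period map need not be single-valued there. We use the level structure to define a pseudo-distance on the locus of good reduction. On any connected open set whose diameter is less than about $\frac12\log N$, certain theta constants are single-valued and bounded, and they control this pseudo-distance.

The proof is then an induction on scales, in the spirit of Brody's reparametrization lemma [Br]. Suppose that the connected components above discs of radius $s$ have small diameter. Because the Galois group is abelian, the components above much larger discs have bounded diameter, so they carry bounded theta constants. Theorem D shows that the components above discs of radius $2s$ again have small diameter. In the end the whole cover has bounded diameter, and the maximum principle applies.

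Our results stop short of three natural statements.

1. *A single torsion point.* We do not bound the order of a point of $A(K_e)$, as the analogue of Theorem 1 would. Our theta constants need the full level structure.
2. *The maximal abelian extension.* Our bound depends on $e$, so we do not treat $K^{\mathrm{ab}}$.
3. *Other base fields.* The argument is complex-analytic. It gives nothing in positive characteristic or over number fields.

Section 1 proves Theorem D. Section 2 compares the components above discs of different radii. Section 3 constructs the pseudo-distance and the theta constants. Section 4 proves Theorem B and Corollary C.

**Notations:**

- For a symmetric matrix $Y$ and a column vector $x$, we write $Y[x]=x^{T}Yx$. Inequalities between real symmetric matrices are inequalities of quadratic forms.
- $\mathbb H_g$ is the Siegel upper half-space, and $\tau=X+iY$ is the decomposition of $\tau\in\mathbb H_g$ into real and imaginary parts.
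- $\|\cdot\|_1$ is the $\ell^1$-norm on $\mathbb C^{e-1}$.
- Discs are open unless stated otherwise.

## 1. A Schwarz lemma for Kummer covers

### 1.1 Positive kernels

Fix $e\geq1$. For $z\in\mathbb C$, let $\nu(z)=(z,z^2,\dots,z^{e-1})\in\mathbb C^{e-1}$.

**Definition 1.1.1.** A vector $c\in\mathbb C^{e-1}$ is *admissible* if
$$P_c(z)=1+2\operatorname{Re}\sum_{m=1}^{e-1}c_m\bar z^{\,m}$$
is non-negative on the unit circle. For $c\in\mathbb C^{e-1}$ and $w\in\mathbb C$, we define $\lambda(c,w)\in\mathbb C^{e-1}$ by
$$\lambda(c,w)_m=c_m+\overline{c_{e-m}}\,w.$$

**Lemma 1.1.2.**

1. *If $c$ is admissible and $|w|=1$, then $\lambda(c,w)$ is a convex combination of the $\nu(z)$ with $z^e=w$.*
2. *For every $z_0\in\mathbb C$, there is an admissible $c$ such that $\lambda(c,z_0^e)=\nu(z_0)$.*
3. *If $|w|\leq\frac12$ and $\|u\|_1\leq\frac14$, there is an admissible $c$ such that $\lambda(c,w)=u$.*

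*Proof.* – (1) The average of $z^j$ over the $e$-th roots of $w$ is $w^{j/e}$ if $e\mid j$, and zero otherwise. Since $\bar z=z^{-1}$ for these roots, we get
$$\frac1e\sum_{z^e=w}P_c(z)=1,\qquad \frac1e\sum_{z^e=w}P_c(z)\,\nu(z)=\lambda(c,w).$$

(2) Let $T=\sum_{i=0}^{e-1}|z_0|^{2i}$. On the unit circle, $T^{-1}\big|\sum_{i=0}^{e-1}(z_0\bar z)^i\big|^2=P_c(z)$, where
$$c_m=T^{-1}z_0^m\sum_{i=0}^{e-m-1}|z_0|^{2i}.$$
So $c$ is admissible. Moreover $\overline{c_{e-m}}\,z_0^e=T^{-1}z_0^m\sum_{i=e-m}^{e-1}|z_0|^{2i}$, and therefore $\lambda(c,z_0^e)_m=z_0^m$.

(3) The map $c\mapsto\lambda(c,w)$ is $\mathbb R$-linear and satisfies $\|\lambda(c,w)\|_1\geq\frac12\|c\|_1$. It is thus bijective, and the inverse image $c$ of $u$ satisfies $\|c\|_1\leq\frac12$. Such a vector is admissible. $\square$

### 1.2 Proof of Theorem D

**Proposition 1.2.1.** *In the situation of Theorem D, assume that $d=1$. Then $\operatorname{diam}f(S_r)\leq32e\,r^{1/(2e)}$.*

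*Proof.* – Replace $t$ by $t/r_0$, where $r_0<1$ is close to $1$, and let $r_0$ tend to $1$ at the end. We may thus assume that the cover and $f$ are defined above a disc $U$ containing the closed unit disc, and that the branch points $b_1,\dots,b_n$ satisfy $|b_j|<1$. We may also assume that $8e\,r^{1/(2e)}<1$, since the claim is trivial otherwise.

*Step 1: Expansion of $f$.* Let $\varphi_j(t)=(t-b_j)/(1-\bar b_jt)$, and shrink $U$ so that the $\varphi_j$ have no pole in it. The curve
$$Z=\{(t,z_1,\dots,z_n)\in U\times\mathbb C^n : z_j^e=\varphi_j(t)\text{ for all }j\}$$
is smooth and connected. It is the maximal abelian cover of $U$ killed by $e$ and unramified outside the $b_j$. Hence it dominates our cover, and $S_r$ is the image of a connected component $Z_r$ of $Z\cap\{|t|<r\}$. We may therefore view $f$ as a function on $Z$.

Decompose $f$ under the Galois group $(\mathbb Z/e\mathbb Z)^n$. The component transforming like $z_1^{m_1}\cdots z_n^{m_n}$, with $0\leq m_j<e$, vanishes to order at least $m_j$ where $z_j=0$. Thus
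$$f(t,z)=\sum_{m\in\{0,\dots,e-1\}^n}f_m(t)\,z_1^{m_1}\cdots z_n^{m_n},$$
with $f_m$ holomorphic on $U$. For $u_1,\dots,u_n\in\mathbb C^{e-1}$, put $u_{j,0}=1$ and
$$\widetilde f(t,u_1,\dots,u_n)=\sum_m f_m(t)\,u_{1,m_1}\cdots u_{n,m_n}.$$
This function is affine in each $u_j$, and $f(t,z)=\widetilde f(t,\nu(z_1),\dots,\nu(z_n))$ on $Z$.

*Step 2: The maximum principle.* Let $c_1,\dots,c_n$ be admissible vectors. The function
$$t\longmapsto\widetilde f\big(t,\lambda(c_1,\varphi_1(t)),\dots,\lambda(c_n,\varphi_n(t))\big)$$
is holomorphic on $U$. If $|t|=1$, then $|\varphi_j(t)|=1$ for all $j$, so by Lemma 1.1.2 (1) its value is a convex combination of values of $f$. It is therefore bounded by $1$ on the closed unit disc.

Now fix $t$ with $|t|\leq1$, and choose the $c_j$ by Lemma 1.1.2 (2) and (3). We find that $|\widetilde f(t,u_1,\dots,u_n)|\leq1$ as soon as each $j$ satisfies one of the following conditions:

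- $u_j=\nu(z_j)$ for some $e$-th root $z_j$ of $\varphi_j(t)$;
- $|\varphi_j(t)|\leq\frac12$ and $\|u_j\|_1\leq\frac14$.

*Step 3: The classical Schwarz lemma.* Let $J$ be the set of $j$ with $|b_j|<\sqrt r$. If $j\notin J$, there is a holomorphic $e$-th root $z_j(t)$ of $\varphi_j(t)$ on $\{|t|<\sqrt r\}$ which agrees with the coordinate $z_j$ on $Z_r$. If $j\in J$ and $|t|<\sqrt r$, then $|\varphi_j(t)|\leq|t|+|b_j|\leq2\sqrt r\leq\frac12$.

Let $\Phi(t,(u_j)_{j\in J})$ be obtained from $\widetilde f$ by substituting $u_j=\nu(z_j(t))$ for $j\notin J$. By Step 2, $\Phi$ is holomorphic and bounded by $1$ on the open unit ball of the norm
$$\|(t,u)\|=\max\Big(|t|/\sqrt r,\ \max_{j\in J}4\|u_j\|_1\Big).$$
The Schwarz lemma on lines through the origin gives $|\Phi(x)-\Phi(0)|\leq2\|x\|$ on this ball.

If $(t,z)\in Z_r$, then $f(t,z)=\Phi(x)$ with $x=(t,(\nu(z_j))_{j\in J})$, and
$$\|x\|\leq\max\big(\sqrt r,\ 4e(2\sqrt r)^{1/e}\big)\leq8e\,r^{1/(2e)}.$$
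So $f(Z_r)$ lies within distance $16e\,r^{1/(2e)}$ of $\Phi(0)$. $\square$

*Proof of Theorem D.* – Put $\eta=32e\,r^{1/(2e)}$. It suffices to bound the diameter by $4d\,\eta^{1/d}$, and we may assume that $\eta\leq1$.

Let $d'\leq d$ be the degree of $p:S\to S_0$. For $x\in S_0$, let $\chi_x(T)=\prod_{p(y)=x}(T-f(y))$, where points are counted with multiplicity. Its $i$-th coefficient is a holomorphic function of $x$ bounded by $\binom{d'}{i}$.

Fix $x_0\in p(S_r)$. Proposition 1.2.1, applied to these coefficients, shows that for $y\in S_r$,
$$|\chi_{x_0}(f(y))|=|\chi_{x_0}(f(y))-\chi_{p(y)}(f(y))|\leq2^{d'}\eta.$$
Hence $f(y)$ lies within distance $2\eta^{1/d'}$ of one of the $d'$ roots of $\chi_{x_0}$. Since $f(S_r)$ is connected, its diameter is at most $4d'\eta^{1/d'}\leq4d\,\eta^{1/d}$. $\square$

## 2. Chains of cells

### 2.1 The set-up

Let $B$ be a compact connected Riemann surface of genus $g_B$, with a conformal metric of constant curvature. Fix $s_0>0$ so small that the following holds. Every disc $D(x,s)$ with $s\leq s_0$ is isomorphic to the unit disc, by an isomorphism sending $D(x,rs)$ into $\{|t|<2r\}$ for all $0<r<1$.

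Let $S\to S_0\to B$ be a cover of type $(e,d)$, and let $G$ be the Galois group of $S_0\to B$.

**Definition 2.1.1.** For $0<s\leq s_0$, an *$s$-cell* of $S$ is a connected component of the inverse image of a disc of radius $s$. For $y,y'\in S$, we let $\delta_s(y,y')$ be the least $n$ for which there is a chain $y=y_0,\dots,y_n=y'$ in which any two consecutive points lie in a common $s$-cell. We make the same definitions on $S_0$.

We record two elementary facts.

- A cell of $S$ maps onto a cell of $S_0$. Hence a chain in $S_0$ lifts to $S$, starting from any lift of its first point.
- Since $G$ is abelian and a disc $D$ is simply connected, all the cells of $S_0$ above $D$ have the same stabilizer $G_D$. It is generated by the inertia groups at the points of $D$, and each of these cells is Galois over $D$ with group $G_D$.

In particular, a cell of $S$ is a cover of type $(e,d)$ of its disc.

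### 2.2 Bounding the length of chains

**Proposition 2.2.1.**

1. *For every $R\geq1$, there is an integer $n_1(B,d,R)$ such that, if $Rs\leq s_0$, any two points of an $Rs$-cell of $S$ satisfy $\delta_s\leq n_1(B,d,R)$.*
2. *For every $s\leq s_0$, there is an integer $n_2(B,e,d,s)$ such that any two points of $S$ satisfy $\delta_s\leq n_2(B,e,d,s)$.*

*Proof.* – (1) Let $\Omega$ be a cell above a disc $D$ of radius $Rs$. By comparing areas, we can cover $D$ by discs $D_1,\dots,D_m$ of radius $s$ with centers in $D$, where $m$ is bounded in terms of $B$ and $R$. Then $G_D\subset G_{D_1}\cdots G_{D_m}$.

Let $\ell=\lceil2R\rceil$. Any two points of $D$ are joined by a piecewise geodesic path in $D$ made of $\ell$ pieces of length less than $s$. Lifting such a path joins any $x\in S_0$ above $D$ to a point $x_i$ above the center of $D_i$, with $\delta_s(x,x_i)\leq\ell$.

For $\gamma\in G_{D_i}$ we have $\delta_s(x_i,\gamma x_i)\leq1$. As $\delta_s$ is $G$-invariant, this gives $\delta_s(x,\gamma x)\leq2\ell+1$ for every $x$ above $D$. Consequently $\delta_s(x,\gamma x)\leq m(2\ell+1)$ for every $\gamma\in G_D$. The image of $\Omega$ in $S_0$ thus has $\delta_s$-diameter at most $n_0=m(2\ell+1)+\ell$.

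Fix a point of this image. Since chains lift, $\Omega$ is covered by the sets $\{y:\delta_s(y,z)\leq n_0\}$, where $z$ runs over the at most $d$ points of $S$ above it. These sets are unions of cells, hence open. As $\Omega$ is connected, its $\delta_s$-diameter is at most $2dn_0$.

(2) Let $I\subset G$ be generated by all the inertia groups. The argument above, applied to a finite covering of $B$ by discs of radius $s$, bounds $\delta_s(x,\gamma x)$ in terms of $B$ and $s$, for all $x\in S_0$ and $\gamma\in I$.

The group $G/I$ is a quotient of $H_1(B,\mathbb Z/e\mathbb Z)$, so a fibre of $S_0\to B$ consists of at most $e^{2g_B}$ orbits of $I$. Choose one point in each orbit of a given fibre. Every point of $S_0$ is at bounded $\delta_s$-distance from one of these points. They have at most $de^{2g_B}$ inverse images in $S$, and we conclude as in (1), since $S$ is connected. $\square$

## 3. Theta constants attached to a level structure

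### 3.1 Reminders: Hodge norms and reduction theory

Let $\Lambda$ be the first homology group of a principally polarized complex abelian variety of dimension $g$. The polarization gives a unimodular alternating form $\langle\cdot,\cdot\rangle$ on $\Lambda$ and a Euclidean norm on $\Lambda_{\mathbb R}$, the *Hodge norm*. They satisfy $|\langle v,w\rangle|\leq\|v\|\,\|w\|$.

A symplectic basis $(\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g)$ has a period matrix $\tau=X+iY\in\mathbb H_g$, defined by $\beta_i=\sum_j\tau_{ij}\alpha_j$. For $a,b\in\mathbb R^g$,
$$\Big\|\sum_i a_i\alpha_i+\sum_i b_i\beta_i\Big\|^2=Y^{-1}[a+Xb]+Y[b].\tag{1}$$

Let $0\leq r\leq g$ and $W=\bigoplus_{i>r}\mathbb Z\alpha_i$. Write matrices in blocks indexed by $0$ and $1$, of sizes $r$ and $g-r$. Formula (1) has two consequences.

- The quotient norm on $(W^\perp/W)_{\mathbb R}$ is given by (1) for the matrix $\tau_{00}\in\mathbb H_r$.
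- The Gram matrix of $\alpha_{r+1},\dots,\alpha_g$ is the inverse of the Schur complement $Y_{11}-Y_{10}Y_{00}^{-1}Y_{01}$.

We use the reduction theory of Minkowski and Siegel [Ig, Chapter V, §4] in the following form. There is a constant $C=C(g)\geq1$ with the following two properties.

**(R1)** In a suitable basis of $\mathbb Z^h$, where $h\leq g$, any positive definite form has a matrix $Y$ whose diagonal entries $y_i$ satisfy $y_1\leq\dots\leq y_h$ and
$$C^{-1}\operatorname{diag}(y_i)\leq Y\leq C\operatorname{diag}(y_i).$$

**(R2)** Every principally polarized abelian variety of dimension $g$ has a period matrix whose imaginary part is as in (R1), with $y_1\geq C^{-1}$.

We call a period matrix as in (R2) *reduced*. In that case $\|\alpha_i\|^2\leq C/y_i\leq C^2$.

Taking the dual basis in (R1) gives a third property.

**(R3)** If a positive definite form on $\mathbb Z^h$ is at least $T$ on all non-zero vectors, then the dual lattice is generated by vectors on which the dual form is at most $C/T$.

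### 3.2 Two lemmas on the Siegel half-space

For $N\geq1$, $m\in\mathbb Z^g$ and $a\in(\mathbb Z/N\mathbb Z)^g$, define holomorphic functions on $\mathbb H_g$ by
$$q_m(\tau)=\exp\big(2\pi i\,\tau[m]/N\big),\qquad\theta_a(\tau)=\sum_{m\equiv a\ (\mathrm{mod}\ N)}q_m(\tau).$$

**Definition 3.2.1.** Two Hodge norms on the same symplectic lattice $\Lambda$ are *$N$-close* if there is a primitive isotropic sublattice $W\subset\Lambda$ such that:

- for each of the two norms, $W$ is generated by vectors of norm at most $N^{-1/2}$;
- each of the two quotient norms on $(W^\perp/W)_{\mathbb R}$ is at most twice the other.

**Lemma 3.2.2.** *There is $\varepsilon=\varepsilon(g)\in(0,1)$ such that the following holds for every $N\geq1$. Consider a continuous path in $\mathbb H_g$ from a reduced matrix $\tau$ to a matrix $\tau'$. Assume that $|q_m-q_m(\tau)|\leq8\varepsilon$ along this path, for all $m\in\mathbb Z^g$. Then the norms (1) attached to $\tau$ and $\tau'$ are $N$-close.*

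*Proof.* – Put $R=2(g+1)C^2$. One of the $g+1$ intervals $(R^jN,R^{j+1}N]$, with $0\leq j\leq g$, contains no diagonal entry $y_i$ of $Y$. Hence there are $M\in[1,R^g]$ and $r\in\{0,\dots,g\}$ such that
$$y_i\leq MN\quad(i\leq r),\qquad y_i>RMN\quad(i>r).$$
We show that $W=\bigoplus_{i>r}\mathbb Z\alpha_i$ works. Choose $\varepsilon$ so that
$$\varepsilon':=8\varepsilon\exp(16\pi CR^g)\leq\frac1{20gC},\qquad 8\varepsilon\leq\exp\big(-4\pi(g+1)CR^g\big).$$

*Step 1: The quotient norms.* For $i\leq r$, let $n_i=\lceil\sqrt{N/y_i}\,\rceil$, so that $N\leq n_i^2y_i\leq4MN$. Let $v_i$ be $n_i$ times the $i$-th standard basis vector of $\mathbb Z^g$.

Let $m$ be one of the $v_i$, or a sum of two distinct $v_i$. Then $Y[m]\leq8CMN$, so $|q_m(\tau)|\geq\exp(-16\pi CM)$. The ratio $q_m/q_m(\tau)$ thus stays within $\varepsilon'$ of $1$ along the path. Taking its continuous logarithm gives $|\tau'[m]-\tau[m]|\leq\varepsilon'N$.

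Let $\Delta=\operatorname{diag}(n_1,\dots,n_r)$. By polarization, the entries of $\Delta(\tau'_{00}-\tau_{00})\Delta$ have modulus at most $2\varepsilon'N$. On the other hand, $\Delta Y_{00}\Delta\geq C^{-1}N\cdot\mathrm{id}$. Write
$$Y_{00}^{-1/2}(\tau'_{00}-\tau_{00})Y_{00}^{-1/2}=E_1+iE_2$$
with $E_1,E_2$ real. Their operator norms are then at most $2gC\varepsilon'\leq\frac1{10}$.

In the coordinates $x=Y_{00}^{-1/2}(a+X_{00}b)$ and $x'=Y_{00}^{1/2}b$, the squares of the two quotient norms are
$$|x|^2+|x'|^2\qquad\text{and}\qquad(1+E_2)^{-1}[x+E_1x']+(1+E_2)[x'].$$
So each quotient norm is at most twice the other. We also have $Y'_{00}\leq2Y_{00}$.

*Step 2: Generators of $W$.* For the first norm and $i>r$, we have $\|\alpha_i\|^2\leq C/y_i\leq1/N$.

Let $m=(m_0,m_1)\in\mathbb Z^r\times\mathbb Z^{g-r}$ with $m_1\neq0$. Then $Y[m]\geq C^{-1}RMN=2(g+1)CMN$. Put $T=2\pi(g+1)CM$. We get
$$|q_m(\tau')|\leq\exp(-2T)+8\varepsilon\leq2\exp(-2T)\leq\exp(-T),$$
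that is, $Y'[m]\geq(g+1)CMN$.

Let $\Sigma$ be the Schur complement of $Y'_{00}$ in $Y'$. We have $Y'[m]=\Sigma[m_1]+Y'_{00}[m_0-\xi]$, where $\xi\in\mathbb R^r$ does not depend on $m_0$. Choose $m_0$ so that all coordinates of $m_0-\xi$ lie in $[-\frac12,\frac12]$. Then
$$Y'_{00}[m_0-\xi]\leq2Y_{00}[m_0-\xi]\leq gCMN.$$
Hence $\Sigma[m_1]\geq CN$ for every $m_1\neq0$. The second norm has Gram matrix $\Sigma^{-1}$ on $W$, so (R3) gives the required generators. $\square$

We fix this $\varepsilon$ from now on.

**Lemma 3.2.3.** *There is $\mu=\mu(g)\in(0,1)$ such that the following holds for every $N\geq1$. Let $\mathcal U_N\subset\mathbb H_g$ be the set of $\tau$ such that $Y[m]\geq1/(\mu^2N)$ for all non-zero $m\in\mathbb Z^g$.*

1. *One has $|\theta_a|\leq2$ on $\mathcal U_N$ for every $a$.*
2. *Consider a path in $\mathcal U_N$ along which every $\theta_a$ has image of diameter at most $\varepsilon$. Then every $q_m$ has image of diameter at most $8\varepsilon$ along this path.*

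*Proof.* – Let $\tau\in\mathcal U_N$ and $Q=2\pi Y/N$, so that $|q_m(\tau)|=\exp(-Q[m])$. Put $T=2\pi/\mu^2$. Two distinct vectors which are congruent modulo $N$ are at distance at least $\sqrt T$ for the norm $\sqrt Q$.

In a given class $a$, at most $(2j+1)^g$ vectors therefore satisfy $Q\leq j^2T$. Choose a vector of the class minimizing $Q$. All the others satisfy $Q\geq T/4$, and the sum of $|q_m(\tau)|$ over these other vectors is at most
$$3^g\exp(-T/4)+\sum_{j\geq1}(2j+3)^g\exp(-j^2T).$$
We choose $\mu$ so that this is at most $\varepsilon$. This proves (1).

It also shows that $|q_m-\theta_{m\bmod N}|\leq\varepsilon$ at every point of $\mathcal U_N$ where $|q_m|>\varepsilon$. So, on the part of the path where $|q_m|>\varepsilon$, the image of $q_m$ has diameter at most $3\varepsilon$. If this part is the whole path, we are done. Otherwise it is empty, or it contains points where $|q_m|$ is arbitrarily close to $\varepsilon$. In both cases $|q_m|\leq4\varepsilon$ on the whole path, and (2) follows. $\square$

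### 3.3 A pseudo-distance

Until the end of Section 3, $S$ is a compact connected Riemann surface, and $A/\mathbb C(S)$ is a principally polarized abelian variety of dimension $g$ with full level $N$. We assume that $N\geq3$ and $\mu\sqrt N>C$.

Let $S^\circ\subset S$ be the locus of good reduction, whose complement is finite. For $\Omega\subset S$, put $\Omega^\circ=\Omega\cap S^\circ$. The lattices $\Lambda_y=H_1(A_y,\mathbb Z)$ form a local system on $S^\circ$. Its reduction modulo $N$ is constant, and we identify every $\Lambda_y/N\Lambda_y$ with $A[N]$.

A *Lagrangian* is an isotropic subgroup of $A[N]$ isomorphic to $(\mathbb Z/N\mathbb Z)^g$.

**Definition 3.3.1.** Let $\mathcal L$ be a Lagrangian and $y\in S^\circ$. We let $\sigma_{\mathcal L}(y)$ be the least $\sigma$ such that $\mathcal L$ is generated by the classes of some vectors of $\Lambda_y$ of norm at most $\sigma$. We put
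$$u_{\mathcal L}(y)=\log\min\big(\max(1,\sigma_{\mathcal L}(y)),\ \mu\sqrt N\big),\qquad\rho(y,y')=\max_{\mathcal L}|u_{\mathcal L}(y)-u_{\mathcal L}(y')|.$$
Thus $\rho$ is a pseudo-distance on $S^\circ$. For $\Omega\subset S$, we write $\operatorname{diam}_\rho\Omega$ for the diameter of $\Omega^\circ$.

**Lemma 3.3.2.** *Assume that $\sigma_{\mathcal L}(y)<\sqrt N$. Let $L_y\subset\Lambda_y$ be the saturation of the span of the vectors of norm at most $\sqrt N$ whose class lies in $\mathcal L$. Then $L_y^\perp=L_y$ and $L_y/NL_y=\mathcal L$. Moreover, the $L_y$ form a local system on the open set $\{\sigma_{\mathcal L}<\sqrt N\}$.*

*Proof.* – Let $v_1,\dots,v_n$ be vectors of norm less than $\sqrt N$ whose classes generate $\mathcal L$, and let $L$ be the saturation of their span. If $v$ has norm at most $\sqrt N$ and class in $\mathcal L$, then $\langle v,v_j\rangle$ is a multiple of $N$ of absolute value less than $N$. It is therefore zero.

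In particular $L$ is isotropic, so its rank is at most $g$. Since $L/NL$ contains $\mathcal L$, the rank is $g$ and $L/NL=\mathcal L$. Hence $L^\perp=L$. Every $v$ as above thus lies in $L$, and $L=L_y$.

Finally, the $v_j$ still have norm less than $\sqrt N$ near $y$, which proves the last claim. $\square$

**Lemma 3.3.3.** *Let $y,y'\in S^\circ$, and identify $\Lambda_y$ with $\Lambda_{y'}$ by parallel transport along some path. If the two Hodge norms are $N$-close, then $\rho(y,y')\leq\log(g+2)$.*

*Proof.* – By symmetry, it suffices to show that $u_{\mathcal L}(y')\leq u_{\mathcal L}(y)+\log(g+2)$ for every $\mathcal L$. This is clear unless $\sigma:=\sigma_{\mathcal L}(y)<\mu\sqrt N$, which we now assume.

Let $v_1,\dots,v_n$ have norm at most $\sigma$ at $y$ and classes generating $\mathcal L$. Let $W$ be as in Definition 3.2.1. If $w\in W$ has norm at most $N^{-1/2}$ at $y$, then the integer $\langle v_j,w\rangle$ has absolute value less than $1$. So $v_j\in W^\perp$ for all $j$, and $W\subset L_y^\perp=L_y$. In particular, the classes of the elements of $W$ lie in $\mathcal L$.

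By the condition on quotient norms, some element of $v_j+W_{\mathbb R}$ has norm at most $2\sigma$ at $y'$. Choose a basis of $W_{\mathbb R}$ among the generators of $W$ of norm at most $N^{-1/2}$ at $y'$. Rounding coordinates in this basis gives $v'_j\in v_j+W$ of norm at most $2\sigma+gN^{-1/2}$ at $y'$.

The classes of the $v'_j$, together with those of these generators of $W$, generate $\mathcal L$. Therefore $\sigma_{\mathcal L}(y')\leq(g+2)\max(1,\sigma)$. $\square$

We put $\kappa=2\log(g+2)$.

**Lemma 3.3.4.** *Every point of $S$ has a neighbourhood $\Omega$ with $\operatorname{diam}_\rho\Omega\leq\kappa$.*

*Proof.* – At a point of $S^\circ$, this follows from Lemma 3.3.3 with $W=0$.

Let $z$ be a local coordinate at a point of bad reduction. The local monodromy is quasi-unipotent and trivial modulo $N\geq3$, hence unipotent. By the nilpotent orbit theorem [Sc, §4] in weight one, the period matrix in a suitable multivalued symplectic basis has the form
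$$\tau(z)=\widetilde\tau(z)+\frac{\log z}{2\pi i}\begin{pmatrix}0&0\\0&P\end{pmatrix}.$$
Here $P$ is positive definite of some size $g-r$, the matrix $\widetilde\tau$ is holomorphic at $0$, and $\widetilde\tau_{00}(0)\in\mathbb H_r$.

Take $W=\bigoplus_{i>r}\mathbb Z\alpha_i$, and let $z$ tend to $0$. The quotient norm on $(W^\perp/W)_{\mathbb R}$ converges to a norm. The least eigenvalue of the Schur complement of $Y_{00}$ tends to infinity, so $\|\alpha_i\|\to0$ for $i>r$. Lemma 3.3.3 thus applies to any two points of a small enough punctured disc. $\square$

### 3.4 Open sets of moderate diameter

**Proposition 3.4.1.** *Let $\Omega'\subset\Omega$ be non-empty connected open subsets of $S$, and assume that*
$$\operatorname{diam}_\rho\Omega<\log(\mu\sqrt N/C).$$

1. *Suppose that $\operatorname{diam}f(\Omega')\leq\varepsilon$ for every holomorphic function $f$ on $\Omega$ with $|f|\leq2$. Then $\operatorname{diam}_\rho\Omega'\leq\kappa$.*
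2. *If $\Omega=S$, then the moduli map $S^\circ\to\mathcal A_g$ is constant.*

*Proof.* – Pick $y_0\in\Omega'^\circ$ and a symplectic basis of $\Lambda_{y_0}$ with reduced period matrix. Let $\mathcal L$ be generated by the classes of $\alpha_1,\dots,\alpha_g$. Then $u_{\mathcal L}(y_0)\leq\log C$, so $\sigma_{\mathcal L}<\mu\sqrt N$ on $\Omega^\circ$. Lemma 3.3.2 gives a local system $(L_y)$ on $\Omega^\circ$, with $L_{y_0}=\bigoplus_i\mathbb Z\alpha_i$.

Transport the basis along paths in $\Omega^\circ$. The monodromy preserves $L_y$ and is trivial modulo $N$. So the period matrix $\tau(y)$ is well defined up to the substitutions
$$\tau\mapsto U\tau U^T+V,\qquad U\in\mathrm{GL}_g(\mathbb Z),\quad U\equiv\mathrm{id},\quad V=V^T\equiv0\pmod N.\tag{2}$$

We claim that $\tau(y)\in\mathcal U_N$. Let $m\in\mathbb Z^g$ be non-zero. The space $L_y\otimes\mathbb Q$ is spanned by vectors $\sum a_i\alpha_i\in L_y$ of norm at most $\mu\sqrt N$, and one of them satisfies $a^Tm\neq0$. By the Cauchy–Schwarz inequality and (1),
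$$1\leq(a^Tm)^2\leq Y^{-1}[a]\,Y[m]\leq\mu^2N\,Y[m].$$
This proves the claim.

*Proof of (1).* Each $\theta_a$ is invariant under (2), so $y\mapsto\theta_a(\tau(y))$ is a holomorphic function on $\Omega^\circ$. It is bounded by $2$ by Lemma 3.2.3 (1), and thus extends to $\Omega$. By assumption, the image of $\Omega'$ under this function has diameter at most $\varepsilon$.

Join $y_0$ to any $y\in\Omega'^\circ$ by a path in $\Omega'^\circ$. Lemma 3.2.3 (2) and Lemma 3.2.2 show that the Hodge norms at $y_0$ and $y$ are $N$-close. Lemma 3.3.3 gives $\rho(y_0,y)\leq\log(g+2)$, and (1) follows.

*Proof of (2).* The function $h(y)=\log\det Y(y)$ is invariant under (2), hence well defined on $S^\circ$. It is bounded below, by (R1) and the claim. If $z$ is a local coordinate and $\dot\tau=d\tau/dz$, then
$$\frac{\partial^2h}{\partial z\,\partial\bar z}=-\frac14\operatorname{Tr}\big(Y^{-1}\dot\tau\,Y^{-1}\overline{\dot\tau}\big)\leq0,$$
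with equality only where $\dot\tau=0$.

A superharmonic function which is bounded below extends superharmonically across isolated points. Since $S$ is compact, $h$ is constant. Hence $\dot\tau=0$ everywhere. $\square$

## 4. Proofs of the main results

### 4.1 Covers of a complex curve

**Proposition 4.1.1.** *Let $B$ be a compact connected Riemann surface and $e,d,g\geq1$. There is an integer $N_1(B,e,d,g)$ with the following property. Let $S\to B$ be a cover of type $(e,d)$, and let $A/\mathbb C(S)$ be a principally polarized abelian variety of dimension $g$ with full level $N\geq N_1$. Then the moduli map of $A$ is constant.*

*Proof.* – Choose $R>2$, depending only on $e,d,g$, such that
$$256\,de\,(2/R)^{1/(2de)}\leq\varepsilon.$$
Put $s_1=s_0/R$ and $n=\max\big(n_1(B,d,2R),\,n_2(B,e,d,s_1)\big)$, in the notation of Proposition 2.2.1. Choose $N_1\geq3$ such that
$$n\kappa<\log\big(\mu\sqrt{N_1}/C\big).$$
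Call a radius $s\leq s_1$ *good* if every $s$-cell $\Omega$ of $S$ satisfies $\operatorname{diam}_\rho\Omega\leq\kappa$. If $s$ is good, then $\rho\leq\kappa\,\delta_s$ on $S^\circ$. Indeed, cells are open, so the intermediate points of a chain can be moved into $S^\circ$.

*Step 1: Every small enough radius is good.* By Lemma 3.3.4 and the finiteness of $S\to B$, every point of $B$ has a neighbourhood above which each connected component has $\rho$-diameter at most $\kappa$. Since $B$ is compact, every disc of small enough radius lies in one of these neighbourhoods. The required radius depends on $S$ and $A$, but $N_1$ does not depend on it.

*Step 2: If $s$ is good and $2s\leq s_1$, then $2s$ is good.* Let $\Omega'$ be a cell above $D(x,2s)$, and let $\Omega$ be the cell above $D(x,2Rs)$ which contains it. Note that $2Rs\leq s_0$. Proposition 2.2.1 (1) gives
$$\operatorname{diam}_\rho\Omega\leq n\kappa<\log(\mu\sqrt N/C).$$

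Identify $D(x,2Rs)$ with the unit disc. Then $\Omega$ is a cover of type $(e,d)$, and $\Omega'$ is a connected subset lying above $\{|t|<2/R\}$. By Theorem D and the choice of $R$, we have $\operatorname{diam}f(\Omega')\leq\varepsilon$ for every holomorphic $f$ on $\Omega$ bounded by $2$. Proposition 3.4.1 (1) gives $\operatorname{diam}_\rho\Omega'\leq\kappa$.

*Step 3: Conclusion.* By Step 1, $s_1/2^j$ is good for $j$ large enough. By Step 2, $s_1$ is then good. Proposition 2.2.1 (2) gives $\operatorname{diam}_\rho S\leq n\kappa$, and Proposition 3.4.1 (2) applies. $\square$

### 4.2 General function fields

*Proof of Theorem B.* – We may assume that $K\neq k$.

*Step 1: Polarizations.* By Zarhin's trick [Mi, Remark 16.12], $A'=(A\times A^\vee)^4$ has a principal polarization over $F$. Since $k$ contains all roots of unity, the Weil pairing shows that $A'$ has full level $N$ if $A$ does. If $A'$ is isotrivial, so is its abelian subvariety $A$, by Chow's rigidity theorem [Co, §3].

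After replacing $g$ by $8g$, we may thus assume that $A$ is principally polarized. We show that its moduli point lies in $\mathcal A_g(k)$.

*Step 2: Transcendence degree one.* Write $K=k(B)$ for a smooth projective curve $B$. Choose a model of $B$ over a countable algebraically closed subfield $k_0\subset k$, and an embedding $k_0\to\mathbb C$. This gives a compact Riemann surface $B_{\mathbb C}$, and we take $N_0=N_1(B_{\mathbb C},e,d,g)$.

Write $F=K_e(\xi)$. There is a finite extension $K'/K$ inside $K_e$ such that $K'$ contains the coefficients of the minimal polynomial of $\xi$, and such that $A$, its polarization and its $N$-torsion points are defined over $K'(\xi)$. Then $K'/K$ is abelian with group killed by $e$, and $[K'(\xi):K']\leq d$.

The corresponding curves, the Galois action and all the data attached to $A$ are defined over a countable algebraically closed field $k_1$, with $k_0\subset k_1\subset k$. The embedding of $k_0$ into $\mathbb C$ extends to $k_1$. After this base change, we are in the situation of Proposition 4.1.1. So the moduli map is constant over $\mathbb C$, hence over $k_1$ and over $k$.

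*Step 3: The general case.* Let $t_1,\dots,t_n$ be a transcendence basis of $K/k$. Let $k^{(i)}\subset\overline K$ be the algebraic closure of $k(t_j:j\neq i)$. The field $K^{(i)}=Kk^{(i)}$ is a function field in one variable over $k^{(i)}$, and $K_e\subset K^{(i)}_e$. So $FK^{(i)}_e$ has degree at most $d$ over $K^{(i)}_e$.

Let $N_0$ be the largest of the bounds given by Step 2 for the extensions $K^{(i)}/k^{(i)}$. If $N\geq N_0$, the moduli point of $A$ is defined over every $k^{(i)}$. The intersection of these fields is $k$. $\square$

**Remark 4.2.1.** If $K=k(t_1,\dots,t_n)$, every $K^{(i)}$ is a rational function field. The bound of Theorem B is then independent of $k$ and $n$.

*Proof of Corollary C.* – (1) For $N\geq3$, the variety $\mathcal A_g(N)$ is a fine moduli space, and the map $\mathcal A_g(N)\to\mathcal A_g$ is finite. Apply Proposition 4.1.1, with $B=\mathbb P^1$, to the pull-back of the universal family.

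(2) Steps 2 and 3 above show that the moduli point of the polarized Jacobian lies in $\mathcal A_g(k)$. By Torelli's theorem, the moduli point of the curve lies in $\mathcal M_g(k)$.

(3) If $[K_e(A[N]):K_e]\leq d$ and $A$ is not isotrivial, Theorem B gives $N<N_0(K,e,d,g)$. $\square$
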